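# A short proof of optimal regularity for quasiminimal sets of codimension one, with an extension to $\mathbb R^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labourie and Teplitskaya proved that a quasiminimal set of codimension one in $\mathbb R^2$ or $\mathbb R^3$ separates a locally finite family of local John domains, with uniform constants. We give a short proof that uses one family of competitors and textbook facts on sets of finite perimeter. It needs no uniform rectifiability, flatness estimates or infiltration lemma, and it does not use the David–Semmes criterion for John domains. A brief additional argument proves the theorem in $\mathbb R^4$, a case they left open. We also prove the converse directly.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be open, with $N\ge2$. Write $\mathcal H=\mathcal H^{N-1}$ and $B_r=B(0,r)$. If $K$ is relatively closed in $\Omega$, we call the components of $\Omega\setminus K$ its *cells*.

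We use the definitions of [LT]. Let $B$ be an open ball with $\overline B\subset\Omega$. A *competitor* for $K$ in $B$ is a relatively closed set $F\subset\Omega$ with $F\setminus B=K\setminus B$, such that points of $\Omega\setminus(K\cup B)$ in different cells lie in different components of $\Omega\setminus F$. The set $K$ is *$M$-quasiminimal* if it has locally finite $\mathcal H$-measure in $\Omega$, has positive $\mathcal H$-measure in every ball centred on $K$, and satisfies
$$\mathcal H(K\setminus F)\le M\,\mathcal H(F\setminus K)\tag{1}$$
for every competitor $F$ in a ball centred on $K$.

A bounded open set $G$ is a *John domain* with constant $C$ and centre $z_0$ if every $z\in G$ is joined to $z_0$ by a $C$-Lipschitz path $\gamma:[0,|z-z_0|]\to G$ with $\operatorname{dist}(\gamma(t),\mathbb R^N\setminus G)\ge t/C$. The *truncation* of a cell $V$ is
$$V_{x,r}=\big(V\cap B(x,2r)\big)\cup\big(B(x,2r)\setminus\overline B(x,r)\big).$$

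**Theorem A.** *Let $N\in\{2,3,4\}$. There is a constant $C=C(M)$ such that every $M$-quasiminimal set $K$ in $\Omega$ has the following properties.*

*(a) If $x\in K$ and $B(x,2r)\subset\Omega$, then $B(x,r)$ meets at most $C$ cells.*

*(b) Let $V$ be a cell, $z\in V$ and $\ell=\operatorname{dist}(z,\partial\Omega)$. There is a $1$-Lipschitz path $\gamma:[0,\ell]\to V$ with $\gamma(0)=z$ and*
$$\operatorname{dist}(\gamma(t),K)\ge\operatorname{dist}(\gamma(t),\mathbb R^N\setminus V)\ge t/C.$$
*If $\ell=\infty$, the path is defined on $[0,\infty)$.*

*(c) If $x\in K$ and $B(x,Cr)\subset\Omega$, then every truncation $V_{x,r}$ is a John domain with constant $C$.*

The proof also shows that $K$ is Ahlfors regular and that each of its points lies in the closure of two cells. The next theorem is therefore a converse.

**Theorem B.** *Let $N\ge2$ and let $K$ be relatively closed in $\Omega$. Suppose that every ball $B(x,t)\subset\Omega$ centred on $K$ meets at least two cells and satisfies $\mathcal H(K\cap B(x,t))\le C_0t^{N-1}$. Let $x_0\in K$ and $B(x_0,2r)\subset\Omega$, and suppose that every $V_{x_0,r}$ is a John domain with constant $C_0$. Then (1) holds for all competitors in $B(x_0,r)$, with $M=M(N,C_0)$.*

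### Previous results

David and Semmes [DS] characterized quasiminimal boundaries of a single domain by Ahlfors regularity and John conditions. David and Pourmohammad treated finite partitions, with constants depending on the number of cells. Local finiteness for minimal partitions goes back to Congedo, Leonardi, Massari and Tamanini. See [LT, §1] for these works.

The best previous result, and the only proof of it that I know, is due to Labourie and Teplitskaya. They proved Theorem A for $N=2,3$ [LT, Theorems 5.3 and 6.2, Corollary 6.3] and Theorem B [LT, Theorem 6.7]. They left $N\ge4$ open.

Their proof of Theorem A first establishes Ahlfors regularity, condition B and uniform rectifiability. A competitor built from a Vitali covering then gives an infiltration lemma, which makes it possible to merge cells. Part (a) follows by repeatedly improving a decay exponent for the volumes of the cells. Part (b) requires the weak geometric lemma, condition B for each cell, a second Vitali competitor, and an adaptation of the proof of [DS, Theorem 6.1], whose details are omitted there.

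### What is new

1. **Merging needs no prior regularity.** Lemma 2 obtains a merging inequality directly from the definition. It replaces the preliminary regularity theory, the infiltration lemma and both Vitali constructions.
2. **Cells are counted on spheres.** We use the isoperimetric inequality on spheres instead of balls, which gains one dimension. For $N\le3$, a linear estimate from Cauchy–Schwarz replaces the bootstrap of exponents. The same gain gives the new case $N=4$.
3. **The John property follows by an elementary compactness argument.** Only a Sobolev inequality and two size bounds are passed to the limit. No theorem on limits of quasiminimal sets is needed.

Sections 2–4 contain the whole proof of Theorem A for $N=2,3$. Section 5 treats $N=4$, and Section 6 proves Theorem B. Because of the compactness argument, the constants in (b) and (c) are not explicit. I do not settle $N\ge5$.

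Several ideas are borrowed. The two ways of merging cells in Lemma 3, the use of a differential inequality to make a tail vanish, and the iteration in Section 5 follow [LT]. Lemma 1 is a form of the one-sided approximation of sets of finite perimeter in [CTZ, CT]. Building escape paths by repeatedly doubling the distance to the boundary is classical [DS, BD]. Limit arguments, combined with uniform rectifiability, are used for this purpose in [BD, LLL]. The covering argument for Theorem B is in the spirit of [DS, §7] and [SZ].

### Standard facts

Let $E^{(\lambda)}$ be the set of points where $E$ has Lebesgue density $\lambda$. Let $\partial^*E$ be the reduced boundary and $P(E;\cdot)$ the perimeter measure. We use the coarea formula, the Sobolev inequality in $BV(\mathbb R^N)$, the Sobolev–Poincaré inequality on spheres, the relative isoperimetric inequality in balls, and the following facts.

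**(F1)** An open set whose boundary has locally finite $\mathcal H$-measure in $\Omega$ has locally finite perimeter in $\Omega$ [AFP, Proposition 3.62].

**(F2)** If $E$ has locally finite perimeter, then $P(E;\cdot)=\mathcal H(\partial^*E\cap\cdot)$. For each $y\in\partial^*E$ there is a half-space $H$ with $y\in\partial H$ such that $E\triangle H$ has density $0$ at $y$. At $\mathcal H$-a.e. point, $E$ has density $0$, $1/2$ or $1$ [AFP, Theorems 3.59 and 3.61].

**(F3)** If countably many sets partition $\Omega$ up to a null set, and the sum of their perimeters is locally finite, then $\mathcal H$-a.e. point of the reduced boundary of one set lies in the reduced boundary of another [AFP, Theorem 4.17].

In Sections 2–5, $K$ is $M$-quasiminimal, and $c,C$ denote positive constants depending only on $N$ and $M$.

Note that $|K|=0$. Every union of cells has its boundary in $\Omega$ contained in $K$, so (F1) applies to it. By (F2), a point lies in the reduced boundaries of at most two cells. Hence (F3) applies to the cells. If $V\ne W$ are cells, then
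$$\Omega\cap\partial^*V\cap\partial^*W\subset K\cap(V\cup W)^{(1)}.$$

## 2. The merging inequality

The first lemma approximates a characteristic function by Lipschitz functions whose gradients lie essentially outside the set.

**Lemma 1.** *Let $E$ have locally finite perimeter in $\Omega$. For $s>0$, define the Lipschitz functions*
$$a_s(x)=\frac{|E\cap B(x,s)|}{|B_s|},\qquad f_s=\min(1,3a_s).$$
*As $s\to0$, we have $f_s\to1$ on $E^{(1)}$ and $f_s\to0$ on $E^{(0)}$. If $D\Subset\Omega$ is measurable and $D\setminus E$ has density $0$ at $\mathcal H$-a.e. point of $\partial^*E$, then $\int_D|\nabla f_s|\to0$.*

*Proof.* The pointwise limits are clear. For small $s$, we have $|\nabla a_s(x)|\le P(E;B(x,s))/|B_s|$ for a.e. $x\in D$. Also $\nabla f_s=0$ a.e. on $\{a_s\ge1/3\}$. By Fubini's theorem,
$$\int_D|\nabla f_s|\le3\int_{\partial^*E}\frac{|D\cap\{a_s<1/3\}\cap B(y,s)|}{|B_s|}\,d\mathcal H(y).$$
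The integrand is at most $1$ and vanishes outside a fixed compact subset of $\Omega$.

Take $y\in\partial^*E$ at which $D\setminus E$ has density $0$, and let $H$ be the half-space in (F2). Uniformly on $H\cap B(y,s)$ we have $a_s\ge1/2-o(1)$. So for small $s$, the set in the numerator lies in $D\setminus H\subset(D\setminus E)\cup(E\setminus H)$, which has density $0$ at $y$. Dominated convergence finishes the proof. ∎

**Lemma 2.** *Let $A$ be a union of cells, and let $W$ be one of these cells or the empty set. Let $u\ge0$ be Lipschitz, with compact support in a ball $B\subset\Omega$ centred on $K$. Then*
$$\int_{K\cap A^{(1)}}u\,d\mathcal H\le M\int_{A\setminus W}|\nabla u|.\tag{2}$$

*Proof.* Shrink $B$ so that $\overline B\subset\Omega$. Let $E$ be the union of the cells outside $A$. Given a Lipschitz function $v$ with $0\le v\le u$, and $t>0$, put
$$O=W\cup\big(A\cap\{u>t\}\big)\cup\{v>t\},\qquad F=(K\setminus O)\cup(\Omega\cap\partial O).$$
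The set $O$ is open and agrees with $W$ outside the support of $u$. Thus $F$ is relatively closed and $F\setminus B=K\setminus B$.

A component of $\Omega\setminus F$ is either contained in $O$ or disjoint from $O$. In the first case, its part outside $B$ lies in $W$. In the second case it misses $K$, so it lies in one cell. Hence $F$ is a competitor.

We have $K\setminus F=K\cap\{v>t\}$. The set $O$ contains $W$, agrees with $\{u>t\}$ on the open set $A\setminus W$, and agrees with $\{v>t\}$ on the open set $E$. Therefore
$$F\setminus K\subset\big((A\setminus W)\cap\{u=t\}\big)\cup\big(E\cap\{v=t\}\big).$$
Integrating (1) in $t$ and using the coarea formula, we obtain
$$\int_Kv\,d\mathcal H\le M\int_{A\setminus W}|\nabla u|+M\int_E|\nabla v|.$$

Now take $v=(1-f_s)u$, where $f_s$ is associated with $E$. Lemma 1, with $D=E\cap B$, gives
$$\int_E|\nabla v|\le\int_E(1-f_s)|\nabla u|+\|u\|_\infty\int_D|\nabla f_s|\longrightarrow0.$$
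Since $v\to u$ on $A^{(1)}\subset E^{(0)}$, Fatou's lemma gives (2). ∎

Let $x$ be the centre of $B$. Apply (2) to the radial function that equals $1$ on $B(x,r)$ and decreases linearly to $0$ on $\partial B(x,r+h)$, and let $h\to0$. For a.e. $r$ smaller than the radius of $B$, we get
$$\mathcal H\big(K\cap A^{(1)}\cap B(x,r)\big)\le M\,\mathcal H\big((A\setminus W)\cap\partial B(x,r)\big).\tag{3}$$
Taking $A=\Omega\setminus K$ and approximating $r$ from below yields
$$\mathcal H(K\cap B(x,r))\le Cr^{N-1}\qquad\text{if }x\in K\text{ and }B(x,r)\subset\Omega.\tag{4}$$

## 3. Counting the cells

To prove (a), we may assume that $0\in K$ and $B_1\subset\Omega$, and count the cells that meet $B_{1/2}$. Put $\theta=1/2$ if $N\le3$, and $\theta=2/3$ if $N=4$.

For $r\le1$, list the nonzero areas $\mathcal H(V\cap\partial B_r)$ of the cells as $s_1(r)\ge s_2(r)\ge\cdots$, adding zeros if the list is finite. Define
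$$S_k=\sum_{j>k}s_j,\qquad L_k=\sum_{j>k}s_j^\theta,\qquad P_k(r)=\min_{\#I\le k}\ \sum_{V\notin I}P(V;B_r),$$
where $I$ ranges over families of cells. Thus $P_k$ is the sum of the perimeters with the $k$ largest omitted. It is nondecreasing in $r$ and nonincreasing in $k$. By (4), $P_k\le C$.

It suffices to find $k\le C$ with $P_k(1/2)=0$. Indeed, all but $k$ cells then have zero perimeter in $B_{1/2}$. Such a cell either misses $B_{1/2}$, or has full measure there and is the only cell meeting it.

**Lemma 3.** *For every $k\ge1$,*
$$\int_a^bL_k\,dr\le C\big(P_k(b)-P_k(a)\big)\qquad\text{for }\tfrac12\le a<b\le1,\tag{5}$$
$$P_k\le2M\sum_{i\ge1}\min(s_i,S_k)\qquad\text{a.e. on }(\tfrac12,1).\tag{6}$$

*Proof of (5).* For smooth $g$ and $1/2\le r\le1$, the Sobolev–Poincaré inequality on the sphere gives
$$\|g-\bar g_r\|_{L^{1/\theta}(\partial B_r)}\le C\int_{\partial B_r}|\nabla g|\,d\mathcal H,$$
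where $\bar g_r$ is the mean of $g$ on $\partial B_r$.

Fix a cell $V$ and put $\sigma_V(r)=\min\{\mathcal H(\partial B_r\cap V),\mathcal H(\partial B_r\setminus V)\}$. For every constant $\lambda$, we have $\|\mathbf 1_V-\lambda\|_{L^{1/\theta}(\partial B_r)}\ge\sigma_V(r)^\theta/2$. On $B_b\setminus\overline B_a$, choose smooth functions $g_n\to\mathbf 1_V$ in $L^1$ with $\int|\nabla g_n|\to P(V;B_b\setminus\overline B_a)$ [AFP, Theorem 3.9]. A subsequence converges, in $L^1$ and a.e., on almost every sphere. Integrating in $r$ and applying Fatou's lemma gives
$$\int_a^b\sigma_V^\theta\,dr\le C\big(P(V;B_b)-P(V;B_a)\big).$$

The numbers $\sigma_V(r)$ are the numbers $s_j(r)$, except that $s_1$ may be replaced by a number in $[s_2,s_1]$. As $k\ge1$, it follows that $L_k\le\sum_{V\notin I}\sigma_V^\theta$ whenever $\#I\le k$. Summing the last display over $V\notin I$, where $I$ realizes $P_k(b)$, proves (5).

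*Proof of (6).* There are only countably many pairs $(A,W)$ in which $A$ omits finitely many cells. Fix $r$ at which (3) holds for all of them.

Let $V_i$ be the cell corresponding to $s_i>0$, and put $V_i=\emptyset$ if $s_i=0$. Let $T_j$ be the union of all cells other than $V_1,\dots,V_j$, so that $\mathcal H(T_j\cap\partial B_r)=S_j$. Let $m$ be the number of indices $i$ with $s_i>S_k$. Since $s_{k+1}\le S_k$, we have $m\le k$.

Let $V\subset T_k$ be a cell. By (F3), $\mathcal H$-a.e. point of $\partial^*V\cap B_r$ lies in the reduced boundary of a second cell. If that cell is $V_i$ with $i\le m$, the point belongs to $(T_k\cup V_i)^{(1)}$. Otherwise it belongs to $T_m^{(1)}$. Each point is counted for at most two cells $V$. Hence
$$P_k(r)\le\sum_{V\subset T_k}P(V;B_r)\le2\sum_{i\le m}\mathcal H\big(K\cap(T_k\cup V_i)^{(1)}\cap B_r\big)+2\mathcal H\big(K\cap T_m^{(1)}\cap B_r\big).$$
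Apply (3) with $(A,W)=(T_k\cup V_i,V_i)$ and with $(A,W)=(T_m,\emptyset)$. The right side is at most $2M(mS_k+S_m)$. By the choice of $m$, this is the right side of (6). ∎

Inequalities (5) and (6) imply
$$L_k\le CP_k',\qquad P_k\le2M(k+1)S_k\qquad\text{a.e. on }(\tfrac12,1).\tag{7}$$
Since $L_0=s_1^\theta+L_1$, inequality (5) also gives $\int_{1/2}^1L_0\le C$.

**Proof of Theorem A(a) for $N=2,3$.** Here $\theta=1/2$. We compare an upper and a lower bound for $P_k(5/8)$.

*Upper bound.* Since $k\sqrt{s_{2k}}\le L_k$, we have $S_{2k}\le\sqrt{s_{2k}}\,L_k\le L_k^2/k$. Using $\min(a,b)\le\sqrt{ab}$ in (6), we find
$$P_{2k}\le2M\,k^{-1/2}L_0L_k\qquad\text{a.e.}$$
Take square roots and integrate over $(r,r+\frac18)$, where $\frac12\le r\le\frac78$. Monotonicity of $P_{2k}$, the Cauchy–Schwarz inequality and (5) give
$$P_{2k}(r)\le Ck^{-1/2}\int_r^{r+1/8}L_0\int_r^{r+1/8}L_k\le Ck^{-1/2}P_k(r+\tfrac18).$$
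Three applications yield $P_{8k}(5/8)\le Ck^{-3/2}$.

*Lower bound.* Since $S_k\le L_k^2$, (7) gives $P_k\le Ck(P_k')^2$. If $P_k(1/2)>0$, the nondecreasing function $\sqrt{P_k}$ therefore has derivative at least $ck^{-1/2}$ a.e. on $(1/2,1)$. So $P_k(5/8)\ge c/k$.

Thus $P_{8k}(1/2)>0$ forces $c/k\le Ck^{-3/2}$. This fails once $k$ exceeds a constant depending only on $M$. ∎

## 4. Escape paths

This section derives (b) and (c) from (a). It makes no other use of the restriction on $N$.

### A Sobolev inequality and density bounds

Let $x\in K$ and $B(x,2r)\subset\Omega$. Let $V$ be a cell, and let $u\ge0$ be Lipschitz with compact support in $B(x,r)$. Apply (2) with $A=V\cup W$, and sum over the cells $W\ne V$ that meet $B(x,r)$. By (a) and (F3),
$$\int_{\partial^*V}u\,d\mathcal H\le C\int_V|\nabla u|.$$
The total variation of $u\mathbf 1_V$ is at most $\int_V|\nabla u|+\int_{\partial^*V}u\,d\mathcal H$. The Sobolev inequality in $BV(\mathbb R^N)$ therefore gives
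$$\|u\|_{L^{N/(N-1)}(V)}\le C\int_V|\nabla u|.\tag{8}$$

For any open set $V$, the validity of (8) for all such $u$ implies
$$|V\cap B(x,r)|\ge cr^N\qquad\text{if }x\in\overline V.\tag{9}$$
Indeed, $\varphi(t)=|V\cap B(x,t)|$ is positive for $t>0$, and radial cutoffs in (8) give $\varphi^{(N-1)/N}\le C\varphi'$ a.e. on $(0,r)$. Thus $(\varphi^{1/N})'\ge c$.

Every $x\in K$ lies in the closure of at least two cells. Otherwise, by (a), some small ball $B$ centred at $x$ meets just one cell $W$. Then $B\subset W^{(1)}$, and (2) with $A=W$ gives $\mathcal H(K\cap B)=0$, contrary to the definition of a quasiminimal set.

Apply (9) to two such cells, and then use the relative isoperimetric inequality. For every cell $V$, we obtain
$$|B(x,r)\setminus V|\ge cr^N,\qquad\mathcal H(K\cap B(x,r))\ge cr^{N-1}.\tag{10}$$
By halving the radius and changing $c$, we see that (10) holds whenever $x\in K$ and $B(x,r)\subset\Omega$.

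### Doubling the distance to the boundary

**Lemma 4.** *There is $\Lambda=\Lambda(N,M)\ge2$ with the following property. Let $V$ be a cell and $\delta=\operatorname{dist}(\cdot,\mathbb R^N\setminus V)$. Suppose that $z\in V$, $\delta(z)<\infty$ and $B(z,\Lambda\delta(z))\subset\Omega$. Then there is a path of length at most $\Lambda\delta(z)$, along which $\delta\ge\delta(z)/\Lambda$, from $z$ to a point where $\delta=2\delta(z)$.*

*Proof.* Suppose the statement fails for each $\Lambda=n\ge2$. After translating and rescaling, we have counterexamples $\Omega_n,K_n,V_n,\delta_n$ with $z=0$, $\delta_n(0)=1$ and $B_n\subset\Omega_n$. There are points $x_n\in K_n$ with $|x_n|=1$.

Along a subsequence, the $1$-Lipschitz functions $\delta_n$ converge locally uniformly to a function $\delta$. Put $V=\{\delta>0\}$, and let $U$ be the component of $V$ containing $0$.

We have $\delta\le2$ on $U$. Otherwise, take a polygonal path in $U$ from $0$ to a point where $\delta>2$, and stop it when $\delta_n$ first equals $2$. For large $n$, this is a path that the $n$-th counterexample was assumed not to have. We now derive incompatible bounds for $|U\cap B_R|$.

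*Step 1: the upper bound.* Let $R\ge1$, $0<t\le R$ and $n\ge8R$. We claim that
$$\text{a subset of }\partial V_n\cap B_R\text{ with mutual distances }>t\text{ has at most }C(R/t)^{N-1}\text{ points.}\tag{11}$$
Indeed, the balls of radius $t/2$ about these points are disjoint, centred on $K_n$ and contained in $B(x_n,3R)$. So (11) follows from (10) and (4).

Take a maximal such subset of $\partial V_n\cap B_{2R}$. The closed balls of radius $2t$ about its points cover $B_R\cap\{0<\delta_n\le t\}$. Hence
$$|B_R\cap\{0<\delta_n\le t\}|\le CtR^{N-1}.\tag{12}$$
Every point of $U$ lies in $\{0<\delta_n\le3\}$ for all large $n$. By Fatou's lemma,
$$|U\cap B_R|\le CR^{N-1}\qquad\text{for }R\ge3.\tag{13}$$

*Step 2: properties of $V$.* Every point of $V$ lies in $V_n$ for large $n$. For fixed $R$ and $t$, the set $B_R\cap V_n\setminus V$ lies in $\{0<\delta_n\le t\}$ for large $n$. So (12) shows that $\mathbf 1_{V_n}\to\mathbf 1_V$ in $L^1_{\rm loc}$. Consequently $V$ satisfies (8) for every compactly supported Lipschitz function $u\ge0$.

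Every $x\in\partial V$ is a limit of points of $\partial V_n$. Indeed, for large $n$, a given ball about $x$ meets $V_n$ because it meets $V$, and it meets the complement of $V_n$ because $\delta_n(x)\to0$.

It follows that (11) holds for $\partial V$, so $\partial V$ has locally finite $\mathcal H$-measure. It also follows from (10) that $|B(x,r)\setminus V|\ge cr^N$ for all $x\in\partial V$ and $r>0$. In particular, $V$ does not have density $1$ at any point of $\partial V$.

*Step 3: the Sobolev inequality passes to $U$.* Since $\partial U\subset\partial V$, both $U$ and $V$ have locally finite perimeter by (F1). At a point of $\partial^*U$, the set $U$ has density $1/2$, so $V$ has neither density $0$ nor density $1$. By (F2), at $\mathcal H$-a.e. such point $V$ has density $1/2$, and hence $V\setminus U$ has density $0$.

We may therefore apply Lemma 1 with $E=U$ and $D=V\cap\operatorname{supp}u$. Inequality (8), applied to $uf_s$ on $V$, gives
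$$\|uf_s\|_{L^{N/(N-1)}(V)}\le C\int_Vf_s|\nabla u|+C\|u\|_\infty\int_D|\nabla f_s|.$$
As $s\to0$, we have $f_s\to\mathbf 1_U$ a.e., and the last term tends to $0$. Thus $U$ itself satisfies (8) for all compactly supported Lipschitz $u\ge0$. By (9), $|U\cap B_R|\ge cR^N$ for every $R$. This contradicts (13) for large $R$. ∎

**Proof of Theorem A(b).** The case $V=\mathbb R^N$ is trivial. Otherwise put $z_0=z$, $d=\delta(z)$ and $t_j=\Lambda(2^j-1)d$.

Suppose that $\gamma$ has been defined on $[0,t_j]$ and ends at a point $z_j$ with $\delta(z_j)=2^jd$. If $B(z_j,\Lambda2^jd)\subset\Omega$, follow the path of Lemma 4 during $[t_j,t_{j+1}]$, at speed at most $1$, and call its endpoint $z_{j+1}$. If not, then $\ell\le t_j+\Lambda2^jd=t_{j+1}$. In that case let $\gamma$ stay at $z_j$ during $[t_j,t_{j+1}]$, and stop.

In both cases, for $t\in[t_j,t_{j+1}]$,
$$\delta(\gamma(t))\ge2^jd/\Lambda\ge t/(2\Lambda^2).$$
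Since $t_j\to\infty$, this defines $\gamma$ on the whole required interval. ∎

**Proof of Theorem A(c).** Normalize $x=0$ and $r=1$. Let $C_1$ be the constant in (b), and assume $B_{1+2C_1}\subset\Omega$. Put $G=V_{0,1}$ and fix a centre $z_0\in\partial B_{3/2}$.

From a point $z\in G$ with $|z|>1$, move radially to $\partial B_{3/2}$. From a point $z\in G$ with $|z|\le1$, follow the path in (b) until it first reaches $\partial B_{3/2}$. This happens by time $3C_1/2$, because $0\notin V$ implies $|\gamma(t)|\ge t/C_1$. Until then, the distance from $\gamma(t)$ to $\mathbb R^N\setminus G$ is at least $\min(t/C_1,1/2)$. In both cases, continue along the sphere to $z_0$.

We obtain a $1$-Lipschitz path on an interval $[0,T]$, with $|z-z_0|\le T\le C$ and $\operatorname{dist}(\gamma(t),\mathbb R^N\setminus G)\ge ct$. If $|z-z_0|\ge1/4$, reparametrize it linearly on $[0,|z-z_0|]$. If $|z-z_0|<1/4$, use the straight segment instead. ∎

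This completes the proof of Theorem A for $N=2,3$.

## 5. Dimension four

By Section 4, only (a) needs proof. We use the notation of Section 3 with $\theta=2/3$. As before,
$$S_k\le L_k^{3/2},\qquad S_{2k}\le s_{2k}^{1/3}L_k\le k^{-1/2}L_k^{3/2}.\tag{14}$$
By (7), $P_k\le Ck(P_k')^{3/2}$. If $P_k(1/2)>0$, then $(P_k^{1/3})'\ge ck^{-2/3}$ a.e. on $(1/2,1)$, so $P_k(3/4)\ge ck^{-2}$. It therefore suffices to prove $P_k(3/4)\le Ck^{-\alpha}$ for some $\alpha>2$.

Suppose that, for some $\rho\in[3/4,1]$ and $\alpha\ge0$,
$$P_k(\rho)\le Ck^{-\alpha}\qquad\text{for all }k\ge1.\tag{15}$$
This holds for $\rho=1$ and $\alpha=0$. Put $\beta=(1+3\alpha)/2$ and, given $k$, let $m=\lceil k^{\beta/(1+\beta)}\rceil$.

By (5), the integral of $k^\alpha L_k+m^\alpha L_m$ over $(\rho-\frac1{60},\rho)$ is at most $C$. Choose a radius in this interval at which that function is at most $C$ and (6) holds for all indices. At this radius, (14) gives $S_{2k}\le Ck^{-\beta}$ and $S_{2m}\le Cm^{-\beta}$. Hence
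$$P_{2k}(\rho-\tfrac1{60})\le2M(2mS_{2k}+S_{2m})\le Ck^{-\beta^2/(1+\beta)}.$$
Since $P_k$ is bounded and nonincreasing in $k$, (15) holds at the radius $\rho-\frac1{60}$ with exponent $\beta^2/(1+\beta)$. The gain in the exponent is
$$\frac{\beta^2}{1+\beta}-\alpha=\frac{\beta^2-\beta+1}{3(1+\beta)}>\frac17,$$
because $7\beta^2-10\beta+4$ has no real root. After fifteen steps we reach $\rho=3/4$ with $\alpha>2$. ∎

## 6. Proof of Theorem B

Here constants depend only on $N$ and $C_0$. Normalize $x_0=0$ and $r=1$. Let $F$ be a competitor in $B_1$; we may assume $\mathcal H(F\setminus K)<\infty$. We claim that every $x\in K\setminus F$ has a radius $0<R_x\le C$ with
$$R_x^{N-1}\le C\,\mathcal H\big((F\setminus K)\cap B(x,R_x)\big).\tag{16}$$

Let $O$ be the component of $\Omega\setminus F$ containing $x$, and choose $\varepsilon>0$ with $B(x,3\varepsilon)\subset O\cap B_1$. Since $F$ is a competitor, $O\setminus B_1$ meets at most one cell. But $B(x,\varepsilon)$ meets at least two. So there are a cell $V$ and a point $z\in V\cap B(x,\varepsilon)$ such that $Z=O\cap V$ is contained in $B_1$. With $G=V_{0,1}$, we have
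$$G\cap B(x,3\varepsilon)\subset Z,\qquad G\cap\partial Z\subset V\cap\partial O\subset F\setminus K.$$

For $y\in G$, put $\rho(y)=\operatorname{dist}(y,\mathbb R^N\setminus G)$ and $D_y=B(y,\rho(y))$. Since $x\notin G$, we have $\rho(z)<\varepsilon$, and so $D_z\subset Z$. Fix $w\in\partial B_{3/2}$. Then $\rho(w)=1/2$, and $D_w$ misses $Z$.

Follow the John path from $z$ to the centre of $G$, and then the John path of $w$ backwards. Every point $y$ on this route satisfies $|y-z|\le C\rho(y)$. On the first path this follows from the John condition. On the second it holds because $|y-z|\le4$ and, at parameter $t$, we have $\rho\ge\max(t/C_0,\frac12-C_0t)\ge c$.

By continuity, some $y$ on the route satisfies $|Z\cap D_y|=|D_y|/2$. The relative isoperimetric inequality gives
$$\mathcal H\big((F\setminus K)\cap D_y\big)\ge c\rho(y)^{N-1}.$$
The ball $D_y$ is not contained in $B(x,3\varepsilon)$, since it would then lie in $Z$. So $2\varepsilon\le|y-z|+\rho(y)\le C\rho(y)$. It follows that $D_y\subset B(x,C\rho(y))$, which proves (16) with $R_x=C\rho(y)$.

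For $x\in K\cap B_1$ and every $R>0$, we have $\mathcal H(K\cap B_1\cap B(x,R))\le C_0R^{N-1}$. To see this, apply the hypothesis to $B(x,R)$ if $R\le1$, and to $B_1$ otherwise. By the $5r$-covering lemma, there are disjoint balls $B(x_i,R_{x_i})$ whose fivefold enlargements cover $K\setminus F\subset B_1$. Therefore, by (16),
$$\mathcal H(K\setminus F)\le C\sum_iR_{x_i}^{N-1}\le C\,\mathcal H(F\setminus K).\qquad∎$$
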